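\documentclass[preprint,aps,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\LL}{{\mathcal L}}

\begin{document}

\title{Resonating gases beyond zero range: corrections to the third virial coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The third virial coefficient of a Bose gas with a large scattering length $a$ has been known only in the limit of zero range. We derive its range corrections analytically, summing all three-body partial waves. At infinite $a$ we work through third order in the ratio of the range to the thermal wavelength $\lambda$. The odd orders do not depend on any three-body parameter. They are sums of elementary terms, equal to $-1.178\,r_0/\lambda+1.795\,(r_0/\lambda)^3-22.36\,v/\lambda^3$, where $r_0$ is the effective range and $v$ the shape parameter. The second order is logarithmic, needs one more three-body datum, and reduces to single integrals and Gamma functions. We also obtain the term proportional to $r_0/a$.
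\end{abstract}

\maketitle

\section{Introduction}

When the thermal wavelength $\lambda$ of a dilute gas is long compared with the range $R$ of the forces, a few low-energy constants fix its thermodynamics. If the scattering length $a$ is also much larger than $R$, the leading term in $R/\lambda$ involves $a$ and, for bosons, one three-body scale $\kappa_*$. This description is useful to the extent that the following terms are small or known.

They are not always small. For atoms near a broad Feshbach resonance, the effective range is $r_0\approx 2.8R_{\rm vdW}$ and $\kappa_*\approx0.2/R_{\rm vdW}$, where $R_{\rm vdW}$ is the van der Waals length \cite{jbpp,barth}. At a temperature equal to the binding energy of the deepest Efimov trimer, $r_0/\lambda$ is already about $0.2$, and it grows as $T^{1/2}$. In dilute nuclear matter at a few MeV the ratio is of similar size.

We set $\hbar$ and the particle mass to one, and expand the pressure in the fugacity $z$:
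\begin{equation}
P=\frac{T}{\lambda^3}\,(z+b_2z^2+b_3z^3+\cdots),\qquad \lambda^2=2\pi\beta,\qquad \beta=1/T .
\end{equation}
Bedaque and Rupak computed $b_3$ numerically at zero range and showed that it depends on a three-body parameter \cite{br}. Barth and Hofmann completed that calculation by adding missing diagrams \cite{barth}. At $1/a=0$, Castin and Werner found the zero-range result analytically \cite{cw}:
\begin{equation}\label{cw}
\frac{b_3^{(0)}}{3\sqrt3}=C+\sum_{n\ge0}(e^{\beta B_n}-1)+\frac{s_0}{2\pi}\ln(e^{\gamma_E}\beta B_0)
-\frac{s_0}{\pi}\sum_{p\ge1}e^{-p\pi s_0}\,\re[\Gamma(-ips_0)(\beta B_0)^{ips_0}].
\end{equation}
Here $C\approx0.648$, $s_0\approx1.00624$, and $B_n=\kappa_*^2e^{-2\pi n/s_0}$ are the trimer binding energies. Both Refs.~\cite{cw,barth} point to the finite range as a limitation and leave it open. Range corrections have been studied for the spectrum and scattering of three bosons \cite{brgh,pjp,jpp,jp,jbpp}, and numerically for $b_3$ of two-component fermions at a narrow resonance \cite{npl}. We know of no calculation of them for $b_3$ of the Bose gas.

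In this paper we carry Eq.~(\ref{cw}) three orders further in $R/\lambda$ and add the term of order $r_0/a$. The result is Eq.~(\ref{result}). What makes this possible is that the three-body traces of odd order collapse to the trace of a $2\times2$ matrix, while those of even order matter only through a logarithm.

We use the effective field theory for short-range forces. The two-body input is
\begin{equation}
k\cot\delta_0=-\frac1a+\frac{r_0}{2}k^2+vk^4+\cdots,\qquad r_0\sim R,\quad v\sim R^3 .
\end{equation}
At relative energy $-q^2$ the scattering amplitude is $1/t(q)$, with $t(q)=q-1/a-r_0q^2/2+vq^4$. Identical bosons have no $p$ wave, and the $d$ wave enters at order $R^5$. We rely on the established counting of three-body forces \cite{brgh,jpp,jp,gries}. In the three-body $s$ wave there is one constant at leading order, one proportional to $1/a$ at first order, and one proportional to the energy at second order. The next appears at fourth order. Three-body forces in higher partial waves appear beyond fifth order.

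It is useful to begin with $b_2$. For a function of $\kappa=\sqrt{-E}$, define
\begin{equation}
\LL[f]=\oint\frac{dE}{2\pi i}\,e^{-\beta E}\,\frac{df}{dE},
\end{equation}
where the contour runs counterclockwise around the spectrum. Hankel's integral gives $\LL[\kappa^{2\alpha}]=\alpha\beta^{-\alpha}/\Gamma(1-\alpha)$, and hence
\begin{equation}\label{table}
\LL[\ln\kappa]=\frac12,\quad \LL[\kappa]=\frac1{\sqrt2\,\lambda},\quad
\LL[\kappa^2\ln\kappa]=-\frac{\pi}{\lambda^2},\quad \LL[\kappa^3]=-\frac{3\pi}{\sqrt2\,\lambda^3}.
\end{equation}
We call a power series in $\kappa^2$ \emph{regular}. Regular functions are annihilated by $\LL$. The Beth--Uhlenbeck formula reads $b_2=2^{-5/2}+2^{3/2}\LL[\ln t(\kappa)]$, which at $1/a=0$ gives $b_2=9/(4\sqrt2)-r_0/\lambda+\cdots$.

The third coefficient has a similar form, which goes back to the Faddeev treatments of Ref.~\cite{reiner}. Take for definiteness a separable pair potential with a smooth form factor. Other short-range potentials lead to the same effective theory. On symmetric three-particle states $H=H_0-U^\dagger U$, where $U$ maps to functions of the spectator momentum $\vec k$. In the center-of-mass frame,
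\begin{equation}
\Tr\left(e^{-\beta H}-e^{-\beta H_0}\right)=\LL\left[\ln\det\left(1-U(H_0-E)^{-1}U^\dagger\right)\right].
\end{equation}
The part of this operator that is diagonal in $\vec k$ describes a pair and a free spectator, with $q^2=\kappa^2+3k^2/4$. Its determinant is the disconnected term, which cancels in the logarithm of the grand partition function.

The other part exchanges a particle. Replacing the form factors in it by their on-shell values changes the kernel by a function analytic in the momenta and the energy, that is, by a three-body force. The center of mass supplies a factor $3^{3/2}$, so
\begin{equation}\label{b3}
b_3=3^{-5/2}+3^{3/2}\LL[\ln D],\qquad D=\det(1-t^{-1}{\mathcal K}),\qquad
{\mathcal K}=\frac{1/\pi^2}{\kappa^2+k^2+k'^2+\vec k\cdot\vec k'},
\end{equation}
with three-body forces understood. As in Refs.~\cite{cw,barth}, the contour encloses only the trimers with $n\ge0$. Deeper poles are outside the effective theory.

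We now put $k=(2/\sqrt3)\kappa\sinh\theta$, as in Refs.~\cite{minlos,gme}, so that $q=\kappa c$ with $c=\cosh\theta$. Projecting on angular momentum $l$ gives $\ln D=\sum_l(2l+1)\ln D_l$, where $D_l=\det[1-(1+\Delta)^{-1}K_l]$ acts on $L^2(0,\infty)$ and
\begin{align}
\Delta&=\frac{t}{q}-1=-\frac xc-\rho\,c+v\kappa^3c^3,\qquad x=\frac1{a\kappa},\qquad \rho=\frac{r_0\kappa}2,\\
K_l(\theta,\theta')&=\frac{8(-1)^l}{\sqrt3\,\pi}\,Q_l(\zeta),\qquad
\zeta=\frac{3/4+\sinh^2\theta+\sinh^2\theta'}{\sinh\theta\,\sinh\theta'} .\label{kernel}
\end{align}

The kernel $K_l$ can be diagonalized, which is Efimov's separability \cite{efimov} in momentum space. With $\omega=\sinh^{-2}\theta-\sinh^{-2}\theta'$, differentiation gives
\begin{equation}
(\partial_\theta\zeta)^2-(\partial_{\theta'}\zeta)^2=(\zeta^2-1)\,\omega,\qquad
(\partial_\theta^2-\partial_{\theta'}^2)\zeta=2\zeta\omega .
\end{equation}
By Legendre's equation, $K_l$ therefore commutes with $\partial_\theta^2-\sigma/\sinh^2\theta$, where $\sigma=l(l+1)$.

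The eigenfunctions of this differential operator, with eigenvalue $s^2$, are Legendre functions. The decaying one is
\begin{equation}\label{jost}
\psi_s=e^{-s\theta}\left[1+\frac{\sigma}{s+1}e^{-2\theta}+\cdots\right],
\end{equation}
and its only poles in $s$ are at $-1,\dots,-l$. The one that behaves as $\theta^{l+1}$ at the origin is
\begin{equation}\label{regular}
u_s=u_{-s}=A(s)\psi_{-s}+A(-s)\psi_s,\qquad A(s)=\frac{(2l+1)!!}{2s(s+1)\cdots(s+l)} .
\end{equation}
It obeys the recurrence
\begin{equation}\label{rec}
c\,u_s=\frac{s+l+1}{2s}\,u_{s+1}+\frac{s-l-1}{2s}\,u_{s-1}.
\end{equation}
An operator with eigenvalue $F(s)$ on $u_s$ has the kernel
\begin{equation}\label{complete}
F(\theta,\theta')=\int\frac{ds}{2\pi i}\,F(s)\,\frac{u_s(\theta)u_s(\theta')}{2A(s)A(-s)}
=\int\frac{ds}{2\pi i}\,F(s)\,\frac{\psi_s(\theta)u_s(\theta')}{A(s)},
\end{equation}
where the integrals run up the imaginary axis.

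The eigenvalue of $K_l$ can be read off at large $\theta$, where $\zeta\to2\cosh(\theta-\theta')$. It is the known function \cite{gries,cw}
\begin{equation}
K_l(s)=\frac{(-1)^l\,2^{1-l}}{\sqrt{3\pi}}\,\frac{\Gamma(\frac{l+1+s}2)\Gamma(\frac{l+1-s}2)}{\Gamma(l+\frac32)}\;
{}_2F_1\!\left(\tfrac{l+1+s}2,\tfrac{l+1-s}2;l+\tfrac32;\tfrac14\right).
\end{equation}
Write $\nu=l+1/2$. The hypergeometric function is proportional to $P^{-\nu}_{s-1/2}(\sqrt3/2)$, which is elementary at half-integer $s$. This gives
\begin{equation}\label{half}
K_l(\tfrac12)=8\Big(1-\frac1{\sqrt3}\Big)\frac{(\sqrt3-2)^l}{2l+1},\qquad
K_l(\tfrac32)=\frac{\nu(\nu+\sqrt3/2)}{\nu^2-1}\,K_l(\tfrac12).
\end{equation}

Define $G=(1-K_l)^{-1}$ and $F=G-1$, dropping the index $l$ where it is not needed. For $l\ge1$ the poles of $F(s)$ are real. The smallest positive ones are $s_1=2.864$ and $s_2=2.823$, and $s_l>4$ for $l\ge3$ \cite{gries}.

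For $l=0$ we have $K_0(s)=8\sin(\pi s/6)/[\sqrt3\,s\cos(\pi s/2)]$. The only poles of $F(s)$ with $|\re s|<4$ are $s=\pm is_0$. As a function of $S$, $F(iS)$ has residues $\pm1/w$ at $S=\pm s_0$, where
\begin{equation}
w=\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}2-\frac\pi6\coth\frac{\pi s_0}6=1.3528 .
\end{equation}
Let $f(y)$ be the principal value of $\int dS\,e^{iSy}F(iS)/2\pi$. At large $|y|$ it equals $-\sin(s_0|y|)/w+O(e^{-4|y|})$.

The leading three-body force requires the $s$-wave amplitude to be proportional to $\sin(s_0\theta+\Phi)$ at large $\theta$, with $\Phi=s_0\ln(\kappa/\kappa_*)$. The kernel that satisfies this condition is
\begin{equation}\label{swave}
F(\theta,\theta')=h(\theta-\theta')-h(\theta+\theta'),\qquad h(y)=f(y)+\frac{\cot\Phi}{w}\cos s_0y .
\end{equation}
The zero-range determinant $D_0$ is proportional to $\sin\Phi$, and its zeros are the trimers.

The corrections to the determinant at zero range and $1/a=0$ are
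\begin{equation}\label{expansion}
\delta\ln D_l=\Tr[\ln(1+\Delta G)-\ln(1+\Delta)].
\end{equation}
The traces diverge at large momenta. We cut each integral at a momentum $\Lambda$ with $\kappa\ll\Lambda\ll1/R$. This means $\theta<\Theta$, where $\Theta$ equals $\ln(\Lambda/\kappa)$ plus a regular function. We then take the finite part, which we define by dropping all terms that carry a factor $e^{p\Theta}$ with $p\ne0$, inner integrals first. In particular, the finite part of $\int_{-\infty}^\infty\theta^me^{p\theta}d\theta$ vanishes for $p\ne0$, and that of $\int e^{sy}f(y)dy$ is $F(s)$.

To see what has been dropped, consider the kernels at fixed $k,k'\gg\kappa$. The quantities $q$ and $\kappa e^\theta$ are then regular. For $l\ge1$, move the second contour in Eq.~(\ref{complete}) to just below $\re s=s_l$ and insert Eq.~(\ref{regular}). The term $\psi_s\psi_{-s}$ is regular. The term $\psi_s\psi_s$ is of order $\kappa^{2s_l}$, which is beyond our accuracy. For $l=0$, Eq.~(\ref{swave}) becomes
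\begin{equation}
F=f(\theta-\theta')-\frac{\sin(\chi+\chi')}{w}+\frac{2\cot\Phi}{w}\sin\chi\sin\chi'+O(\kappa^8),
\end{equation}
where $\chi=s_0\ln(\kappa e^\theta/\kappa_*)$ is regular. The only term that is not regular has rank one, so a determinant is linear in it.

The dropped terms and the true short-distance interactions thus multiply $D$ by a factor $P_1+P_2\cot\Phi$, with $P_1$ and $P_2$ regular. This changes the normalization of $D$, which $\LL$ does not see. It also shifts $\Phi$ by a regular function, which is the effect of the three-body forces listed above. The constant part of the shift is absorbed by giving $\kappa_*$ its physical value.

We first evaluate the odd orders at $1/a=0$, beginning with $l\ge1$. Let $X$ be a product of factors $c$ and $F$ that contains at least one $F$ and has degree one or three in $c$. By Eq.~(\ref{rec}),
\begin{equation}
Xu_s=\sum_{m\ \rm odd}X_m(s)\,u_{s+m}.
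\end{equation}
Here $X_m(s)$ is a sum over paths of unit steps from $s$ to $s+m$. Each step carries a coefficient from Eq.~(\ref{rec}), and each factor $F$ is evaluated at the current point. With $W[y_1,y_2]=y_1'y_2-y_1y_2'$, the differential equation and Eq.~(\ref{complete}) give
\begin{equation}\label{wronskian}
\int_0^\Theta X(\theta,\theta)\,d\theta=\sum_m\int\frac{ds}{2\pi i}\,\frac{X_m(s)}{2A(s)A(-s)}\,
\frac{W[u_{s+m},u_s](\Theta)}{m(2s+m)} .
\end{equation}
We displace the contour slightly to avoid $s=0$.

Inserting Eq.~(\ref{regular}) splits the Wronskian into four terms. The two mixed terms contain only odd powers of $e^\Theta$ and have no finite part. The term $A(s+m)A(s)W[\psi_{-s-m},\psi_{-s}]$ is $e^{(2s+m)\Theta}$ times a series in $e^{-2\Theta}$. We move its contour to the left until it is negligible. No pole of $F$ is met, since $s_l>2.8$, and poles at integer $s$ again give odd powers of $e^\Theta$.

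The only other pole is $s=-m/2$, which is crossed when $m>0$. There the factors $A$ combine to $1/2$, the denominator has residue $1/2m$, and $W[\psi_{-m/2},\psi_{m/2}]=m$. The contribution is therefore $X_m(-m/2)/4$. The fourth term gives the same expression for $m<0$, and so
\begin{equation}\label{fixed}
\Tr X=\frac14\sum_{m\ \rm odd}X_m(-m/2).
\end{equation}

This formula also holds for $l=0$, where $u_s=\sinh(s\theta)/s$. There are two new ingredients: the $\cot\Phi$ term in Eq.~(\ref{swave}), and the residues at $s=n\pm is_0$, with integer $n$, by which different choices of contour differ. Both add to the kernel of $X$ products of functions of the form $\theta^je^{(n\pm is_0)\theta}$, since $c$ and $F$ map such functions into each other. Each factor $c$ changes $n$ by one. The addition to $X(\theta,\theta)$ is therefore an even function of $\theta$, made of terms $\theta^je^{p\theta}$ with $\re p$ odd. Its integral over the half line is half of its integral over the whole line, whose finite part vanishes. In particular, the odd orders do not depend on $\Phi$.

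Equation (\ref{fixed}) sums over paths that join a half-integer to its negative. If $s$ and $-s$ are identified, these are the closed paths on $s=\frac12,\frac32,\dots$, each counted twice. With at most three steps they visit only the first two points. Reading the weights from Eq.~(\ref{rec}), we find
\begin{equation}\label{twobytwo}
\Tr X=\frac12\,{\rm tr}\,\hat X,\qquad
\hat c=\begin{pmatrix}-\nu&(1-\nu)/3\\1+\nu&0\end{pmatrix},\qquad
\hat G=\begin{pmatrix}g_l&0\\0&\tilde g_l\end{pmatrix},
\end{equation}
where $g_l=1/[1-K_l(\frac12)]$ and $\tilde g_l=1/[1-K_l(\frac32)]$ follow from Eq.~(\ref{half}).

The odd terms of Eq.~(\ref{expansion}) are $-\rho\,\Tr cF$, $-\frac13\rho^3\,\Tr[(cG)^3-c^3]$ and $v\kappa^3\,\Tr c^3F$. Multiplying out the matrices gives
\begin{align}\label{odd}
(\delta\ln D_l)_{\rm odd}={}&\frac{r_0\kappa}4\,\nu\,(g_l-1)
+\frac{r_0^3\kappa^3}{48}\,\nu\left[\nu^2g_l^3-(\nu^2-1)g_l^2\tilde g_l-1\right]\nonumber\\
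&-\frac{v\kappa^3}{6}\,\nu\left[(\nu^2+2)g_l-(\nu^2-1)\tilde g_l-3\right].
\end{align}

We turn to second order. The terms of Eq.~(\ref{expansion}) proportional to $r_0^2$ and to $r_0/a$ are
\begin{equation}\label{second}
-\frac{r_0^2\kappa^2}{4}\,\Tr\Big[c^2F+\frac12\,cFcF\Big]-\frac{r_0}{2a}\,\Tr\big[2F+c^{-1}FcF\big].
\end{equation}
Both prefactors are regular, so a constant in either trace drops out of $b_3$. For $l=0$ a term linear in $\cot\Phi$ only shifts $\Phi$. The coefficient of $\cot^2\Phi$ contains the finite part of $\int_0^\infty c\sin^2(s_0\theta)\,d\theta$, which is zero. We therefore need only the coefficient of $\Theta$ in each trace. This is the constant term in the large-$\theta$ expansion of $X(\theta,\theta)$, which we denote by $\langle X\rangle$.

For $l\ge1$, Eq.~(\ref{jost}) and $F\psi_s=F(s)\psi_s$ give at large $\theta$
\begin{equation}
Fe^{-s\theta}=F(s)e^{-s\theta}+\sigma\,d(s+1)\,e^{-(s+2)\theta}+\cdots,\qquad
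d(s)=\frac{F(s-1)-F(s+1)}{s}.
\end{equation}
Now $\langle X\rangle$ is the integral over $ds/2\pi i$ of the coefficient of $e^{-s\theta}$ in $Xe^{-s\theta}$. Using $2c=e^\theta+e^{-\theta}$ and shifting contours by integers, we obtain
\begin{align}
\langle F\rangle&=\int\!\frac{ds}{2\pi i}\,F(s),&
\langle c^{-1}FcF\rangle&=\int\!\frac{ds}{2\pi i}\,F(s)F(s+1),\nonumber\\
\langle c^2F\rangle&=\int\!\frac{ds}{2\pi i}\Big[\frac{F(s)}2+\frac{\sigma d(s)}4\Big],&
\langle cFcF\rangle&=\frac12\int\!\frac{ds}{2\pi i}\,F(s)\big[F(s+1)+\sigma d(s)\big].
\end{align}

For $l=0$ we use Eq.~(\ref{swave}) directly and extend the inner integral to the whole line:
\begin{equation}
(FcF)(\theta,\theta)=\int_{-\infty}^\infty d\theta'\cosh\theta'\;h(\theta-\theta')\big[h(\theta-\theta')-h(\theta+\theta')\big].
\end{equation}
The first term is $N\cosh\theta$, where $N$ is the finite part of $\int e^yh(y)^2dy$. At large $\theta$ the second term oscillates as $e^{\pm2is_0\theta}$ and gives no constant. The two traces in Eq.~(\ref{second}) thus have the constants $[2h(0)+N]/4$ and $2h(0)+N$, and
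\begin{equation}
N=\int e^yf(y)^2dy+\frac{2\cot\Phi}{w}\,\re F(1+is_0).
\end{equation}

To evaluate the remaining integral, multiply the tail $-\sin(s_0|y|)/w$ of one factor $f$ by $e^{-\epsilon|y|}$. Parseval's formula applies for $\epsilon>1$, and the finite part is the continuation to $\epsilon=0$. On the way, two poles of the damped transform cross the contour. They end at $s=-1\pm is_0$ with residues $\pm i/2w$, and subtracting their contribution gives
\begin{equation}
\int e^yf(y)^2dy={\rm PV}\!\int\frac{dS}{2\pi}\,F(iS)F(1+iS)-\frac{\im F(1+is_0)}{w}.
\end{equation}

All partial waves can now be combined. Define
\begin{align}
I_l&={\rm PV}\!\int_{-\infty}^\infty\frac{dS}{2\pi}\big[G_l(iS)\,\re G_l(1+iS)-1\big]-\delta_{l0}\,\frac{\im G_0(1+is_0)}{w},\label{Il}\\
J_l&=I_l-2l(l+1)\int_{-\infty}^\infty\frac{dS}{2\pi}\,G_l(iS)\,\frac{\im G_l(1+iS)}{S},\label{Jl}\\
\eta&=\frac{\re G_0(1+is_0)}{w}=0.3528 .
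\end{align}
The integrands fall exponentially in $|S|$ and in $l$. Since $\Theta=-\ln\kappa$ up to regular terms, Eq.~(\ref{second}) becomes
\begin{align}
(\delta\ln D_l)_{\rm even}&=\Big(\frac{r_0}{2a}I_l+\frac{r_0^2\kappa^2}{16}J_l\Big)\ln\kappa+\delta_{l0}\,\delta\Phi\cot\Phi,\label{even}\\
\delta\Phi&=\eta\Big(\frac{r_0}a\ln\frac\kappa{\kappa_1}+\frac{r_0^2\kappa^2}8\ln\frac\kappa{\kappa_2}\Big).\label{dphi}
\end{align}
The scales $\kappa_1$ and $\kappa_2$ stand for the two subleading three-body forces. At $1/a=0$ the trimers move by
\begin{equation}
\frac{\delta B_n}{B_n}=-\frac{\eta\,r_0^2B_n}{8s_0}\ln\frac{B_n}{\kappa_2^2},
\end{equation}
so two trimer energies determine $\kappa_*$ and $\kappa_2$. One datum at finite $a$ determines $\kappa_1$.

It remains to apply $\LL$ to the last term of Eq.~(\ref{even}). After an integration by parts, $\LL[f]$ is a sum over the trimer poles plus $(\beta/\pi)\int_0^\infty dE\,e^{-\beta E}\,\im f(\kappa=i\sqrt E)$. On this cut,
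\begin{equation}
\cot\Phi=-i\Big[1+2\sum_{p\ge1}e^{-p\pi s_0}(E/B_0)^{ips_0}\Big].
\end{equation}
The function $Y(\alpha)=\LL[(\beta\kappa^2)^\alpha\cot\Phi]$ is therefore
\begin{align}\label{Y}
Y(\alpha)={}&-\frac2{s_0}\sum_{n\ge0}(\beta B_n)^{1+\alpha}e^{\beta B_n}\nonumber\\
&-\frac1\pi\,\re\Big\{e^{i\pi\alpha}\Big[\Gamma(1+\alpha)+2\sum_{p\ge1}e^{-p\pi s_0}\,\Gamma(1+\alpha+ips_0)\,(\beta B_0)^{-ips_0}\Big]\Big\}.
\end{align}
The logarithms in $\delta\Phi$ follow by differentiating with respect to $\alpha$.

Collecting Eqs.~(\ref{table}), (\ref{b3}), (\ref{odd}) and (\ref{even}), we arrive at
\begin{align}\label{result}
b_3={}&b_3^{(0)}+A_1\frac{r_0}\lambda+A_3\frac{r_0^3}{\lambda^3}+A_v\frac v{\lambda^3}\nonumber\\
&+\frac{3\sqrt3\,\pi}{16}\,\frac{r_0^2}{\lambda^2}\Big\{2\eta\big[Y'(1)-Y(1)\ln\beta\kappa_2^2\big]-\sum_{l\ge0}(2l+1)J_l\Big\}\nonumber\\
&+\frac{3\sqrt3}4\,\frac{r_0}a\Big\{2\eta\big[Y'(0)-Y(0)\ln\beta\kappa_1^2\big]+\sum_{l\ge0}(2l+1)I_l\Big\}.
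\end{align}
Here $b_3^{(0)}$ is the zero-range coefficient at the same $a$ and $\kappa_*$, and
\begin{align}
A_1&=\frac{3\sqrt3}{2\sqrt2}\sum_{l\ge0}\nu^2(g_l-1)=-1.178,\label{A1}\\
A_3&=-\frac{3\sqrt3\,\pi}{8\sqrt2}\sum_{l\ge0}\nu^2\big[\nu^2g_l^3-(\nu^2-1)g_l^2\tilde g_l-1\big]=1.795,\\
A_v&=\frac{3\sqrt3\,\pi}{\sqrt2}\sum_{l\ge0}\nu^2\big[(\nu^2+2)g_l-(\nu^2-1)\tilde g_l-3\big]=-22.36 .
\end{align}
Up to a power of $l$, the terms fall as $(2-\sqrt3)^l$, so the series can be summed by hand. At $1/a=0$ the error in Eq.~(\ref{result}) is of order $R^4/\lambda^4$, up to logarithms. For $\lambda\ll|a|<\infty$ there are further terms of order $R\lambda/a^2$ and $R^2/a\lambda$.

Several independent checks are available. The part of each trace that is linear in $K_l$ can be found without the spectral representation. Heine's formula $\sum_l(2l+1)(-1)^lQ_l(\zeta)=1/(\zeta+1)$ and Eq.~(\ref{kernel}) give
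\begin{equation}
\sum_l(2l+1)K_l(\theta,\theta)=\frac8{3\sqrt3\,\pi}\,\frac{\sinh^2\theta}{\sinh^2\theta+1/4}.
\end{equation}
The finite parts of the integrals of this function against $c$ and $c^3$ are $-2/(3\sqrt3)$ and $-1/(2\sqrt3)$. Summing Eq.~(\ref{twobytwo}) over $l$ with the values in Eq.~(\ref{half}) gives the same two numbers.

The three-body parameter provides three more checks. First, $Y(0)$ equals $-1/s_0$ times the derivative of Eq.~(\ref{cw}) with respect to $\ln\kappa_*$, as it must. Second, the absence of a term linear in $r_0$ from $\delta\Phi$ at $1/a=0$ is the known absence of a linear shift in the Efimov spectrum \cite{pjp}. Third, Eq.~(\ref{dphi}) makes $\kappa_*$ run with the exponent $-(\eta/s_0)\,r_0/a$, where $\eta/s_0=0.3507$. Ji, Braaten, Phillips and Platter introduced this running and found the coefficient $0.351$ numerically \cite{jbpp}.

The linear term shows that $b_3$ is more sensitive to the range than the trimer energies are. It comes entirely from the continuum and is the same for every $\kappa_*$. As a consequence the leading virial term of the three-body contact, which is proportional to $\partial b_3/\partial\ln\kappa_*$, has no linear correction at $1/a=0$. For the van der Waals values quoted at the outset and $T=3B_0$, the linear term is $-0.45$, while Eq.~(\ref{cw}) gives about $5$. The zero-range formula changes sign near $\beta B_0=0.01$, and Ref.~\cite{cw} asked whether this could be observed. For the same atoms $r_0/\lambda\approx2$ at that temperature, so the zero-range sign change is not a controlled prediction for them.

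The limits of the calculation are as follows. It is a derivation within the effective theory, and it takes the counting of three-body forces from the literature. A van der Waals tail has a strength of order $R^4$ and does not affect the orders kept. Equation (\ref{expansion}) holds for any $a$, but we have closed forms only through first order in $1/a$. For $|a|\sim\lambda$ its traces must be computed numerically. The constants in Eqs.~(\ref{Il}) and (\ref{Jl}) are left as integrals. When $\beta\,\delta B_0$ is not small, the shifted trimer energy should be kept in the exponent. Finally, we assume equilibrium among the states of the effective theory and neglect losses to deeply bound molecules.

We close with fermions. For $N_f$ species with $SU(N_f)$-symmetric forces, the exchange kernel splits into $\binom{N_f}{3}$ copies of $K_l$ and $N_f(N_f^2-1)/3$ copies of $-K_l/2$. The second kind has no Efimov effect, and its smallest exponent is $1.77$ \cite{gries}, so the first-order derivation is unchanged. With $g_l=1/[1+K_l(\frac12)/2]$, Eq.~(\ref{A1}) gives $+0.252$ for each copy. For two species and $r_0<0$ this makes the interaction part of $b_3$ more negative, the trend found numerically at small range in Ref.~\cite{npl}. In nuclear matter $N_f=4$. At infinite scattering lengths the zero-range resolvent is $SU(4)$ invariant, so only the average $\bar r_0$ of the singlet and triplet effective ranges enters the first-order trace. Neglecting the Coulomb force, and with the pressure normalized so that $b_1=4$, the four copies of the first kind and the twenty of the second nearly cancel, leaving $\delta b_3=0.34\,\bar r_0/\lambda$.

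\end{document}
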